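\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\mpl}{m_{\mathrm{Pl}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact Brane Trajectories in Geometrically Consistent Stochastic DBI Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The finite length of a warped throat confines the inflaton of Dirac Born
Infeld (DBI) inflation between two walls in field space. Applying the method
of images to a perturbative Gaussian, Lorenz, Martin and Yokoyama found that
the mean brane position bounces near the bottom of the throat, and
conjectured that it then oscillates. We treat the same Langevin equation
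without expanding in the noise. By following two non-colliding copies of the
brane, we derive a differential inequality for averages over the surviving
domains which holds at all times. For arbitrary potential and warp factor,
it shows that a large class of averages evolves monotonically if the brane
starts above the node of an eigenfunction. For a reflecting upper wall this
condition is also necessary. For the mean field itself, the inequality gives
an explicit criterion with an optimal constant, which we establish for every
convex drift growing away from the bottom and for the whole vacuum-dominated
Ultra-Violet chaotic Klebanov Strassler model. A brane released above an
explicit boundary layer descends on average for ever, so that neither the
bounce nor the oscillations occur. We also bound its final position, locate
the onset of eternal inflation, and show that the stationary distribution of
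two glued throats is exponentially small at their junction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brane inflation gives the inflaton a geometric meaning: it is the position of
a $D3$-brane in a warped throat of the extra dimensions~\cite{KKLMMT}. Two
properties of the four-dimensional theory follow from this origin. The
kinetic term is of Dirac Born Infeld (DBI) form, so that the warp factor
$T(\phi)$ limits the speed of the field~\cite{ST}. Moreover, the field ranges
only from the bottom of the throat, $\phi_0$, to its edge, $\phi_\UV$.

Quantum corrections to the motion of the brane are described by stochastic
inflation~\cite{Starobinsky,SY}, which was extended to non-canonical kinetic
terms in Refs.~\cite{CSTX,HW,TW}. Lorenz, Martin and Yokoyama~\cite{LMY}
pointed out that the Probability Density Function (PDF) of the coarse-grained
field must respect the finite field range. They placed absorbing walls at
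$\phi_0$ and $\phi_\UV$, and their main result is a PDF obtained by summing
the images of a Gaussian computed to second order in the noise. In the
chaotic Klebanov Strassler (CKS) model with a constant term, the mean of this
PDF approaches the bottom, turns around, oscillates and settles. The authors
regarded the turnaround as reliable and conjectured that the oscillations
persist beyond perturbation theory. They left open the stationary
distribution and the existence of eternal inflation, and suggested that a
brane shared by two throats would be found preferentially near their
junction.

Stochastic inflation with boundaries has since been studied extensively, by
first-passage methods~\cite{VS,PVAW,EGV,AV} and by expanding in
eigenfunctions of the Fokker Planck operator, see Refs.~\cite{TD,MCG,Tomberg}
for recent work. These methods give closed results for flat, linear and
quadratic potentials, and they give the late-time behavior in general. The
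shape of the whole trajectory is a different matter. The mean field is a
ratio of two infinite series whose terms have both signs, and no finite
number of modes decides whether it turns around.

Related questions have been asked in probability theory. Laws conditioned on
survival are known to evolve monotonically when the process starts from an
extreme state~\cite{Karlin,FR}, and the shape of first-passage densities is
well understood~\cite{Roesler,Yamazato}. For interior starting points, Aalen
and Gjessing~\cite{AG} argued from examples that the shape of the absorption
rate depends on where the process starts relative to its quasi-stationary
distribution. We know of no general criterion for the monotonicity of
conditional averages from an interior point, which is what the brane problem
requires.

In this paper we provide such a criterion. It follows from one inequality,
Eq.~(\ref{eq:master}), which is valid at all times and for any strength of
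the noise. We obtain from it a threshold for arbitrary potential and warp
factor, and an explicit threshold for the mean field whose constant cannot be
improved. Together with two elementary estimates, this answers the questions
raised in Ref.~\cite{LMY} within the Langevin equation used there.

In Sec.~\ref{sec:langevin} we write down the exact PDF and identify the
origin of the oscillations of the image sum. Section~\ref{sec:walls} derives
the inequality and the two thresholds. Section~\ref{sec:application} treats
the CKS trajectory, eternal inflation and the two-throat geometry, and we
conclude in Sec.~\ref{sec:conclusions}. One step of the proof is given in
Appendix~\ref{app:order}.

\section{DBI Langevin Equation}
\label{sec:langevin}

\subsection{Basic Equations}

With the number of e-folds $N$ as time variable, the coarse-grained field
obeys~\cite{LMY}
\begin{equation}
\label{eq:langevin}
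\frac{\dd\varphi}{\dd N}=\frac{\dot\phi_\cl}{H}+\frac{H}{2\pi}\,\xi(N),\qquad
\dot\phi_\cl=-\frac{2H_{,\phi}}{\kappa\gamma},\qquad
\gamma=\sqrt{1+\frac{4H_{,\phi}^2}{\kappa^2T}}\,.
\end{equation}
Here $\kappa=8\pi/\mpl^2$, $H^2=\kappa V/3$, and $\xi$ is unit white noise.
Note that $\dot\phi_\cl^2=(1-\gamma^{-2})T$. We assume that $V$ and $T$ are
smooth and positive on $[\phi_0,\phi_\UV]$. Throughout, ``exact'' refers to
Eq.~(\ref{eq:langevin}), which we read in the Stratonovich sense, as is done
implicitly in Ref.~\cite{LMY}.

The noise becomes additive in the variable
\begin{equation}
\label{eq:y}
y=2\sqrt2\,\pi\int_{\phi_0}^{\varphi}\frac{\dd\psi}{H(\psi)}\,,\qquad
\frac{\dd y}{\dd N}=-g(y)+\sqrt2\,\xi,\qquad
g=-\frac{2\sqrt2\,\pi\,\dot\phi_\cl}{H^2}\,.
\end{equation}
The throat is then an interval $0<y<L$, and the model is encoded in the single
function $g$, which is positive where the brane rolls downwards. (The It\^o
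convention only adds $H_{,\phi}/(2\sqrt2\pi)$ to $g$.) From now on a prime
denotes a derivative with respect to this coordinate, and we define
\begin{equation}
\cL=\partial_y^2-g\,\partial_y,\qquad W=\frac12\int_0^yg,\qquad
U=\frac{g^2}{4}-\frac{g'}{2}\,,
\end{equation}
so that $\e^{-W}\cL\,\e^{W}=\partial_y^2-U$. The wall at $y=0$ is absorbing.
So is the wall at $y=L$, except where we say that the edge is reflecting.

\subsection{Exact PDF}
\label{subsec:pdf}

The material of this subsection is standard, see e.g.\
Refs.~\cite{SY,Tomberg,CMS}. Let $\cL v_n=-\Lambda_nv_n$ with $v_n(0)=0$, and
with $v_n(L)=0$ for an absorbing edge or $v_n'(L)=0$ for a reflecting one.
Then $0<\Lambda_1<\Lambda_2<\dots$, and $v_n$ has $n-1$ interior zeros. With
$\int v_n^2\e^{-2W}=1$, the density at $z$ of a brane released at $y$ is
\begin{equation}
\label{eq:pdf}
P(z,N|y)=\e^{-2W(z)}\sum_{n=1}^\infty v_n(y)\,v_n(z)\,\e^{-\Lambda_nN}.
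\end{equation}
The survival probability and the average of a continuous observable $f$ over
the surviving domains are
\begin{equation}
\label{eq:M}
S(y,N)=\int_0^LP\,\dd z,\qquad u(y,N)=\int_0^LfP\,\dd z,\qquad
M(y,N)=\frac{u}{S}\,.
\end{equation}
For $N>0$, both $S$ and $u$ are smooth solutions of the backward equation
$\partial_N=\cL$. The mean field $\mean{\varphi}$ of Ref.~\cite{LMY} is $M$
for $f=\varphi(z)$. The volume weight $\e^{3N}$ cancels from this ratio.

Choose $v_1>0$, choose $v_2$ negative below its node, and put
$\Theta=v_2/v_1$. The eigenvalue equations give
\begin{equation}
\label{eq:Theta}
\left(\e^{-2W}v_1^2\,\Theta'\right)'=-(\Lambda_2-\Lambda_1)\,\e^{-2W}v_1v_2 .
\end{equation}
The bracket vanishes at both walls, and first increases and then decreases.
Hence $\Theta'>0$ on $(0,L)$. At late times, Eq.~(\ref{eq:pdf}) yields
\begin{equation}
\label{eq:late}
\frac{P(z,N|y)}{S(y,N)}=\rho(z)\left\{1+
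\left[\Theta(z)-\bar\Theta\right]\Theta(y)\,\e^{-(\Lambda_2-\Lambda_1)N}
+o\!\left(\e^{-(\Lambda_2-\Lambda_1)N}\right)\right\},
\end{equation}
where $\rho\propto\e^{-2W}v_1$ is the normalized stationary distribution of
the survivors and $\bar\Theta=\int\Theta\rho$. Any non-constant,
non-decreasing $f$ has positive covariance with $\Theta$. Therefore $M$
approaches its limit from above if $y$ lies above the node of $v_2$, and from
below if $y$ lies below it. We call this node $y_{\rm A}$ for an absorbing
edge and $y_{\rm R}$ for a reflecting one.

Notice also that $S^2\partial_NM=S\,\partial_Nu-u\,\partial_NS$ is a series of
real exponentials $\e^{-(\Lambda_n+\Lambda_l)N}$, analytic for $N>0$. Unless
it vanishes identically, its first non-zero term fixes its sign at large $N$.
For smooth $f$ it tends to $\cL f(y)$ as $N\to0$. Thus, if $\cL f(y)\neq0$,
the average has only finitely many turning points.

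\subsection{Comparison with the Method of Images}
\label{subsec:images}

With $D=\phi_\UV-\phi_0$, the PDF of Ref.~\cite{LMY} can be written
\begin{equation}
\label{eq:images}
P_{\rm im}(\varphi)=\frac2D\sum_{n=1}^\infty\e^{-n^2\pi^2s^2/(2D^2)}
\sin\left(n\pi\frac{\varphi-\phi_0}{D}\right)\sin n\theta,\qquad
\theta=\pi\,\frac{\phi_{\rm mean}-\phi_0}{D}\,,
\end{equation}
where $\phi_{\rm mean}$ and $s^2$ are the perturbative mean and variance
computed without walls. This is the kernel of a diffusion with no drift,
released at $\phi_{\rm mean}$. It is positive for $0<\theta<\pi$ and odd in
$\theta$. It therefore vanishes identically when $\phi_{\rm mean}$ reaches
$\phi_0$, and is negative immediately afterwards.

In the Ultra-Violet (UV) model of Ref.~\cite{LMY}, one has
$s^2\propto1/\varphi_\cl$ and $\phi_{\rm mean}\propto-1/\varphi_\cl^2$ as
$\varphi_\cl\to0$. The first two terms of Eq.~(\ref{eq:images}) then give
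\begin{equation}
\label{eq:imagemean}
\mean{\varphi}_{\rm im}\simeq\frac{\phi_0+\phi_\UV}{2}
-\frac D2\,\e^{-3\pi^2s^2/(2D^2)}\cos\theta,\qquad\theta\to-\infty .
\end{equation}
The oscillations thus arise because the images fold a runaway
$\phi_{\rm mean}$ back into the throat, and the limit is the midpoint whatever
the drift. By Sec.~\ref{subsec:pdf}, the exact mean cannot oscillate
indefinitely. This does not yet exclude a bounce, or a large finite number of
oscillations, for which we need control at all times.

\section{Inflaton Between Two Walls}
\label{sec:walls}

\subsection{Two Copies of the Brane}

Let $f$ be non-decreasing, and consider the Wronskian
$w=Su'-uS'=S^2\partial_yM$. The backward equation gives
$w'=S(\partial_Nu+gu')-u(\partial_NS+gS')$, that is,
\begin{equation}
\label{eq:wronskian}
S^2\,\partial_NM=w'-gw .
\end{equation}
The direction in which $M$ moves is therefore fixed by the dependence of $w$
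on the starting point. To study this dependence, we regard $w$ as the
coincidence limit of
\begin{equation}
\Phi(y_1,y_2,N)=S(y_1,N)\,u(y_2,N)-u(y_1,N)\,S(y_2,N).
\end{equation}
Let $X_1$ and $X_2$ be independent solutions of Eq.~(\ref{eq:y}) released at
$y_1<y_2$. Then $\Phi$ is the expectation of $f(X_2)-f(X_1)$ at time $N$,
restricted to the event that both survive. Histories in which the two copies
meet contribute nothing, by the strong Markov property and
$\Phi(y,y,\cdot)=0$. This is the argument of Karlin and McGregor~\cite{KM},
and it gives
\begin{equation}
\label{eq:KM}
\Phi(y_1,y_2,N)=\mathbb{E}\left[f(X_2(N))-f(X_1(N));\ \tau>N\right],
\end{equation}
where $\tau$ is the time of the first collision or absorption. Until then,
the pair moves in the triangle $\cD=\{0<y_1<y_2\le L\}$.

\subsection{A Differential Inequality}
\label{subsec:master}

We compare $\Phi$ with a time-independent function of the same form,
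\begin{equation}
Q(y_1,y_2)=F(y_1)F(y_2)\left[G(y_2)-G(y_1)\right].
\end{equation}
Here $F$ and $G$ are smooth on $[0,L]$, with $F(0)=0$, $F>0$ on $(0,L]$ and
$G'>0$ on $(0,L)$. For a reflecting edge we also require $F'(L)=G'(L)=0$.
Define
\begin{equation}
\label{eq:kj}
k=-\frac{\cL F}{F}\,,\qquad j=\frac{G''}{G'}+\frac{2F'}{F}-g .
\end{equation}
Since $\cL(FG)=F\,(jG'-kG)$, we find $(\cL_1+\cL_2)Q=-KQ$, where $\cL_i$ acts
on $y_i$ and
\begin{equation}
\label{eq:K}
K(y_1,y_2)=k(y_1)+k(y_2)-\frac{(jG')(y_2)-(jG')(y_1)}{G(y_2)-G(y_1)}\,.
\end{equation}
We impose three conditions:
\begin{itemize}
\item[(A)] $k$ is bounded and non-decreasing;
\item[(B)] $jG'$ is a concave function of $G$, with bounded slope;
\item[(C)] $R_0=[f(y_2)-f(y_1)]/Q$ is non-increasing in $y_1$ and in $y_2$.
\end{itemize}
The chord slope of a concave function does not increase when either endpoint
moves to the right. Hence (A) and (B) make $K$ bounded and non-decreasing in
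each variable.

Now let $Y=(Y_1,Y_2)$ start at $(y_1,y_2)$ and obey
\begin{equation}
\label{eq:pair}
\frac{\dd Y_i}{\dd N}=b_i(Y)+\sqrt2\,\xi_i,\qquad
b_i=-g(y_i)+2\,\partial_i\ln Q ,
\end{equation}
with independent noises $\xi_1$ and $\xi_2$. At $L$, the coordinate $Y_2$ is
absorbed or reflected like the brane. In Appendix~\ref{app:order} we prove
three facts. Firstly, $Y$ never reaches $y_1=0$ or $y_1=y_2$. Secondly,
Eq.~(\ref{eq:KM}) is equivalent to
\begin{equation}
\label{eq:FK}
\frac{\Phi(y_1,y_2,N)}{Q(y_1,y_2)}=\mathbb{E}\left[R_0(Y(N))\,
\e^{-\int_0^NK(Y(t))\,\dd t};\ Y_2\text{ not absorbed by time }N\right].
\end{equation}
Thirdly, two solutions of Eq.~(\ref{eq:pair}) driven by the same noises stay
ordered: if $Y_i\le\tilde Y_i$ for $i=1,2$ initially, then this holds until
$\tilde Y_2$ is absorbed. The reason is that raising one copy pushes the other
one upwards,
\begin{equation}
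\label{eq:cooperative}
\partial_2b_1=\partial_1b_2=
\frac{2\,G'(y_1)\,G'(y_2)}{[G(y_2)-G(y_1)]^2}\ge0 .
\end{equation}

Let us raise the starting point in Eq.~(\ref{eq:FK}) while keeping the noises
fixed. The whole path is raised. Then $R_0\geq0$ can only decrease, $K$ can
only increase, and absorption at the edge can only happen earlier. It follows
that $\Phi/Q$ is non-increasing in both variables at every time. Setting
$(y_1,y_2)=(y,y+\delta)$ and letting $\delta\to0$, we conclude that
$w/(F^2G')$ is non-negative and non-increasing in $y$. By Eq.~(\ref{eq:kj}),
this means $w'\le(j+g)w$. Inserting this into Eq.~(\ref{eq:wronskian}), we
arrive at our central result.

\emph{Under conditions (A), (B) and (C), for all $0<y<L$ and all $N>0$,}
\begin{equation}
\label{eq:master}
\partial_NM\le j(y)\,\partial_yM,\qquad\partial_yM\ge0 .
\end{equation}
\emph{In particular, $M(y,N)$ is non-increasing for all times whenever
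$j(y)\le0$.}

If $f$ is strictly increasing, Eq.~(\ref{eq:KM}) gives $\Phi>0$ in the
interior of $\cD$. Since $w/(F^2G')$ at $y$ is at least $(\Phi/Q)(y,y_2)$ for
any $y_2>y$, we then have $\partial_yM>0$, and the decrease is strict wherever
$j<0$. Equation~(\ref{eq:master}) resembles the differential Harnack
inequalities of Li and Yau~\cite{LY}, in that it bounds a time derivative by
a spatial one. We now make two choices of $F$ and $G$.

\subsection{Arbitrary Potential and Warp Factor}
\label{subsec:arbitrary}

Whichever boundary condition holds at the edge, take $F=v_1$ and $G=v_2/v_1$
from the \emph{reflecting} eigenvalue problem. We know that $G'>0$ in the
interior, that $G(y_{\rm R})=0$ and that $F'(L)=G'(L)=0$. Since
$(\e^{-2W}F')'=-\Lambda_1\e^{-2W}F<0$, the function $F$ is increasing.
Moreover,
\begin{equation}
k=\Lambda_1,\qquad jG'=-(\Lambda_2-\Lambda_1)\,G,
\end{equation}
so that (A) and (B) hold automatically. Let $\mathcal F$ be the class of
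observables $f=h(G)$ with $h$ continuous, concave, non-decreasing and not
constant. For these, $R_0$ is the chord slope of $h$ divided by
$F(y_1)F(y_2)$, and (C) holds too. Finally, $j(y)\le0$ precisely when
$y\ge y_{\rm R}$.

The class $\mathcal F$ also controls the rate at which surviving branes
annihilate at the bottom, $\Gamma(N)=\partial_zP(0,N|y)/S$. Indeed, for
$f=\min[G,G(\delta)]$ we have
\begin{equation}
G(\delta)-M=\left[\Gamma(N)+\mathcal O(\delta)\right]
\int_0^\delta\left[G(\delta)-G(z)\right]z\,\dd z .
\end{equation}
If $M$ is non-increasing for every $\delta$, then $\Gamma$ is non-decreasing.
Conversely, below the node, Eq.~(\ref{eq:late}) shows that $M$ approaches its
limit from below, and that $\Gamma$ approaches its limit from above because
$\Theta(0)<\bar\Theta$. We have thus shown the following, with no assumption
on the shape of $V$ or $T$.

\emph{If $y\ge y_{\rm R}$, the average of every $f\in\mathcal F$ is
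non-increasing and $\Gamma$ is non-decreasing for all times, for either type
of edge. Each of these monotonicity properties fails if $y<y_{\rm R}$ for a
reflecting edge, or if $y<y_{\rm A}$ for an absorbing edge.}

For a reflecting edge the threshold is therefore exact, and it makes the
picture of Ref.~\cite{AG} precise. In that case $\Gamma=-\partial_N\ln S$, and
the statement about $\Gamma$ is closely related to the results of
Refs.~\cite{Roesler,Yamazato}. It implies that, for $y\geq y_{\rm R}$, both
$\Gamma$ and $\e^{\Lambda_1N}S$ increase to their limits. The exponential
tail~\cite{EGV} of the distribution $\Gamma S$ of the number of e-folds is
then an upper bound on this distribution at every $N$.

\subsection{An Explicit Criterion for the Mean Field}
\label{subsec:explicit}

The field $\varphi$ need not belong to $\mathcal F$, and $y_{\rm R}$ is rarely
known in closed form. For two absorbing walls, a second choice removes both
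drawbacks. Let $q$ be a smooth function with $q(0)=0$, and set
\begin{equation}
F=y\,\exp\left[\frac12\int_0^y(g-q)\right],\qquad G=y^2 .
\end{equation}
Equation~(\ref{eq:kj}) gives
\begin{equation}
\label{eq:kq}
j=\frac3y-q,\qquad
\frac{\dd(jG')}{\dd G}=-q'-\frac qy,\qquad
k=\frac qy+\frac{g^2-q^2}{4}-\frac{g'-q'}{2}\,.
\end{equation}
The last two expressions are bounded. We require that
\begin{equation}
\label{eq:qconditions}
q\le g,\qquad q'+\frac qy\ \text{ is non-decreasing},\qquad
k\ \text{ is non-decreasing},
\end{equation}
which ensures (A) and (B). To check (C), write
\begin{equation}
R_0=\frac{\int_0^1f'\left[(1-t)y_1+ty_2\right]\dd t}{y_1y_2\,(y_1+y_2)}\,
\exp\left[-\frac12\int_0^{y_1}(g-q)-\frac12\int_0^{y_2}(g-q)\right].
\end{equation}
If $f'>0$ and $f''\le f'/L$, the logarithmic derivative of the numerator with
respect to $y_i$ is at most $1/L$. This is compensated by the factor $1/y_i$,
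and the other factors are non-increasing, so (C) holds. For $f=\varphi$ we
have $f'\propto H$, and the condition reads
\begin{equation}
\label{eq:Hcondition}
L\,\max\,(\ln H)'\le1 ,
\end{equation}
which is amply satisfied when $H$ is nearly constant.

\emph{Under conditions (\ref{eq:qconditions}) and (\ref{eq:Hcondition}), the
exact mean field between two absorbing walls obeys}
\begin{equation}
\label{eq:explicit}
\partial_N\mean{\varphi}\le\left[\frac3y-q(y)\right]\partial_y\mean{\varphi}.
\end{equation}
\emph{It is strictly decreasing for all times if the starting point satisfies
$y\,q(y)>3$.}

Conditions (\ref{eq:qconditions}) hold with $q=g-g(0)$ whenever $g$ is
non-negative, non-decreasing and convex. Indeed, $q'$ and $q/y$ are then
non-decreasing, and so is $k=q/y+g(0)\,q/2+g(0)^2/4$. For all such models
the criterion is
\begin{equation}
\label{eq:convex}
y\left[g(y)-g(0)\right]>3 ,
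\end{equation}
which does not involve the position of the upper wall.

The constant $3$ is optimal. For $g=\mu y$ with $\mu>0$ on the half-line, the
two lowest eigenfunctions are $y$ and $y^3-3y/\mu$, with eigenvalues $\mu$ and
$3\mu$. As $L\to\infty$, the min-max principle gives $\Lambda_2\to3\mu$, and
hence $\mu y_{\rm A}^2\to3$. Any starting point with $\mu y^2<3$ thus lies
below $y_{\rm A}$ in a long enough throat, and its mean eventually rises by
Eq.~(\ref{eq:late}).

The inequality can also be integrated. Suppose that $yq$ is increasing and
equals $3$ at some $y_*<L$, and let
\begin{equation}
\label{eq:envelopeode}
\frac{\dd Z}{\dd N}=\frac3Z-q(Z),\qquad Z(0)=y .
\end{equation}
Then $Z$ moves monotonically towards $y_*$. By Eq.~(\ref{eq:explicit}),
$M(Z(t),N-t)$ is non-decreasing in $t$. Comparing $t=0$ with $t=N$, we obtain
\begin{equation}
\label{eq:envelope}
\mean{\varphi}(N)\le\varphi(Z(N)),\qquad
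\lim_{N\to\infty}\mean{\varphi}\le\varphi(y_*)
\end{equation}
for every starting point. In particular, a mean trajectory that starts in the
layer $y\le y_*$ never leaves it.

\section{Application to Brane Inflation}
\label{sec:application}

\subsection{Chaotic Klebanov Strassler Inflation with a Constant Term}
\label{subsec:cks}

The model of Ref.~\cite{LMY} is
\begin{equation}
T=\frac{\phi^4}{\lambda},\qquad V=V_0+\frac\varepsilon2m^2\phi^2,\qquad
\alpha=\frac{12\pi\mpl^2}{\lambda m^2},\qquad\beta=\frac{V_0}{m^2\mpl^2},
\end{equation}
with $\varepsilon=+1$ in the UV case and $\varepsilon=-1$ in the Infra-Red (IR)
case. As in that work, we let $V_0$ dominate, so that $H^2=\kappa V_0/3$
wherever $H$ is not differentiated. Then $\gamma^2=1+\phi_c^2/\phi^2$ with
$\phi_c=\mpl/\sqrt{2\alpha\beta}$, and
\begin{equation}
\label{eq:sigma}
g(y)=\varepsilon\,\sigma(a+y),\qquad\sigma(x)=\frac{\eta\,x^2}{r(x)},\qquad
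r(x)=\sqrt{x^2+c^2},
\end{equation}
where $\eta=m^2/(3H^2)$, $a=2\sqrt2\pi\phi_0/H$ and $c=2\sqrt2\pi\phi_c/H$.

Consider the UV case. The function $\sigma$ interpolates between the
ultra-relativistic and the non-relativistic regime, and is not convex
everywhere. We therefore return to Eq.~(\ref{eq:qconditions}) and choose
$q(y)=\sigma(y)$. Since $\sigma$ is increasing, $q\le g$. Direct
differentiation gives
\begin{equation}
\left(\frac\sigma x\right)'=\frac{\eta c^2}{r^3},\qquad
\sigma''=\frac{\eta c^2(2c^2-x^2)}{r^5},\qquad
(\sigma^2)''=\frac{2\eta^2x^2(x^4+3c^2x^2+6c^4)}{r^6}\,.
\end{equation}
Hence $(q'+q/y)'=3\eta c^4/r^5>0$, which is the second condition. For the
third, the convexity of $\sigma^2$ shows that $g^2-q^2$ is non-decreasing.
Using $\sigma''(a+y)\le2\eta c^4/r(y)^5$ in Eq.~(\ref{eq:kq}), we then find
\begin{equation}
2k'\ge2\left[\frac{\sigma(y)}{y}\right]'+\sigma''(y)-\sigma''(a+y)
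\ge\frac{\eta c^2(2c^2+y^2)}{r(y)^5}>0 .
\end{equation}
Finally, Eq.~(\ref{eq:Hcondition}) is trivial for constant $H$. All conditions
therefore hold for every choice of parameters. In physical variables, the
equation $y\sigma(y)=3$ defines a length $\Delta_*$ through
\begin{equation}
\label{eq:Delta}
\frac{\Delta_*^3}{\sqrt{1+\Delta_*^2/\phi_c^2}}=3\ell^3,\qquad
\ell=\left(\frac{\sqrt\lambda}{8\pi^2}\right)^{1/3}H .
\end{equation}

\emph{In the vacuum-dominated UV model, for all $\lambda$, $m$, $V_0$ and all
positions of the two absorbing walls, a brane released at
$\varphi_\ini>\phi_0+\Delta_*$ has a strictly decreasing mean position at all
times. The limit of the mean is at most $\phi_0+\Delta_*$.}

For $\ell\ll\phi_c$ one has $\Delta_*\simeq3^{1/3}\ell$, which does not depend
on the mass. For $\ell\gg\phi_c$ one has $\Delta_*^2\simeq9H^4/(8\pi^2m^2)$.
The limit $a,c\to0$ gives $g=\eta y$, so that the factor $3$ in
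Eq.~(\ref{eq:Delta}) cannot be lowered even within this model.

The bounce of Ref.~\cite{LMY} (see its Fig.~3) was found for $\alpha=38$,
$\beta=3.7$ and, in Planck units, $m=2.19\times10^{-7}$, $\phi_0=10^{-5}$,
$\phi_\UV=10^{-3}$ and $\varphi_\ini=5\times10^{-4}$. These values give
\begin{equation}
\lambda\simeq2.07\times10^{13},\quad H\simeq1.22\times10^{-6},\quad
\phi_c\simeq0.060,\quad\ell\simeq4.71\times10^{-5},\quad
\Delta_*\simeq6.79\times10^{-5}.
\end{equation}
Thus $\varphi_\ini-\phi_0\simeq7.2\,\Delta_*$, and the exact mean has no
turning point at all. This disproves both the turnaround and the conjectured
oscillations. The mean settles below $7.8\times10^{-5}$, whereas
Eq.~(\ref{eq:imagemean}) gives $5.05\times10^{-4}$.

The monotonicity is not an artifact of holding $H$ constant. If the full
$H(\phi)$ is kept in this example, $g$ equals $\phi^2$ times a factor whose
logarithm has first and second derivatives with respect to $\ln\phi$ smaller
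than $10^{-3}$ in modulus. Hence $g$ is increasing and convex in $\phi$, and
also in $y$ because $\varphi(y)$ is convex. The left-hand sides of
Eqs.~(\ref{eq:Hcondition}) and~(\ref{eq:convex}) are about $10^{-7}$ and
$10^3$ respectively, so the criterion for convex drifts applies.

A true bounce does exist, but only for branes released close to the bottom.
For $y<y_{\rm A}$, the mean first follows the drift downwards and finally
approaches its limit from below. By Eq.~(\ref{eq:envelope}), it stays within
$\Delta_*$ of the wall. In the IR model with $y>y_{\rm A}$, the mean first
rises and finally approaches its limit from above, with finitely many turning
points.

\subsection{Eternal Inflation}
\label{subsec:eternal}

The mean inflating volume behaves as $\e^{(3-\Lambda_1)N}$, so the usual
criterion for eternal inflation is $\Lambda_1<3$~\cite{HW,Rudelius,TD}. The
eigenvalue can be bracketed by two standard arguments. On the one hand,
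\begin{equation}
\Lambda_1=\min_{\chi(0)=\chi(L)=0}
\frac{\int(\chi'+g\chi/2)^2}{\int\chi^2}\,.
\end{equation}
We take $\chi=\sin(\pi y/\delta)$ on $(0,\delta)$ and zero elsewhere, and use
the triangle inequality. On the other hand, $\Lambda_1\ge\inf(-\cL v/v)$ for
any positive $v$ (Barta's inequality). For
$v=\e^{\varepsilon\sigma(a)y/2}$, this ratio is
$\sigma(a)\sigma(a+y)/2-\sigma(a)^2/4\ge\sigma(a)^2/4$. For both signs of
$\varepsilon$ and any $0<\delta\le L$, we obtain
\begin{equation}
\label{eq:bracket}
\frac{\sigma(a)}{2}\le\sqrt{\Lambda_1}\le
\frac\pi\delta+\frac{\sigma(a+\delta)}{2}\,.
\end{equation}
Now $\sigma(a+\delta)\le(1+\delta/a)^2\sigma(a)$. If $a\gg1$ and
$L\ge\sqrt a$, the choice $\delta=\sqrt a$ shows that inflation is eternal
precisely when
\begin{equation}
\label{eq:eternal}
\left[1-\gamma^{-2}(\phi_0)\right]T(\phi_0)<\frac{3H^4}{2\pi^2}\,,
\end{equation}
up to a relative correction of order $\sqrt{H/\phi_0}$ to the threshold. This
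is the constant-velocity criterion of Ref.~\cite{CDNSZ}, evaluated at the
bottom of the throat.

The speed limit gives $\sigma(x)\le x^2/\sqrt{8\pi^2\lambda}$. Choosing
$\delta$ to correspond to the field range $1.4\,\ell$, we find for the example
above
\begin{equation}
\label{eq:Lambdanum}
\Lambda_1\le\frac{1}{(8\pi^2\lambda)^{1/3}}
\left[\frac{\pi}{1.4}+\frac12\left(\frac{\phi_0}{\ell}+1.4\right)^2\right]^2
<\frac{12.6}{(8\pi^2\lambda)^{1/3}}<1.1\times10^{-4}.
\end{equation}
Equation~(\ref{eq:langevin}) therefore predicts eternal inflation in both the
UV and the IR case, as anticipated in Ref.~\cite{LMY}.

Two remarks limit the physical reach of this conclusion. Firstly, the example
has $T\ll H^4$, where the quantum kicks exceed the speed limit and the noise
in Eq.~(\ref{eq:langevin}) is itself questionable~\cite{CSTX,TW}. Secondly,
the example treats $V_0$ and $\phi_0$ as independent. If the vacuum energy
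comes from an anti-brane at the bottom, then $V_0=2T(\phi_0)$, and the lower
bound in Eq.~(\ref{eq:bracket}) becomes
\begin{equation}
\Lambda_1\ge\frac{3\pi}{8}\left[1-\gamma^{-2}(\phi_0)\right]\frac{\mpl^2}{H^2}\,.
\end{equation}
Eternal inflation then requires $1-\gamma^{-2}(\phi_0)<8H^2/(\pi\mpl^2)$. This
excludes it for a relativistic brane, in agreement with the estimates of
Ref.~\cite{CSTX}.

\subsection{Two Throats}
\label{subsec:two}

Finally, let $y=0$ and $y=L$ be the bottoms of two UV throats, joined smoothly
at a maximum $y_{\rm m}$ of the potential. Then $g\ge0$ to the left of
$y_{\rm m}$ and $g\le0$ to its right. The stationary distribution obeys
\begin{equation}
\label{eq:rho}
(\rho'+g\rho)'=-\Lambda_1\rho .
\end{equation}
At a critical point, $\rho''=-(g'+\Lambda_1)\rho$. Hence $\rho$ has no local
maximum in a region where $-g'>\Lambda_1$. At the junction,
$-g'=|V_{,\phi\phi}|/(3H^2)$, so a peak there requires a hilltop tuned to
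$|V_{,\phi\phi}|\le3\Lambda_1H^2$.

We can also bound the density. By Eq.~(\ref{eq:rho}), $\rho'+g\rho$ decreases
by a total of $\Lambda_1$ across the interval, from $\rho'(0)\geq0$ to
$\rho'(L)\le0$. Its modulus is thus at most $\Lambda_1$. Given the sign of
$g$, this implies $\rho'\le\Lambda_1$ on the left of $y_{\rm m}$ and
$\rho'\ge-\Lambda_1$ on the right, and so $\rho\le\Lambda_1L$ everywhere.
Suppose now that $U\ge\Lambda_1$ on an interval $[y_-,y_+]$ containing
$y_{\rm m}$. The function $\psi=\e^W\rho$ obeys $\psi''=(U-\Lambda_1)\psi$. It
is therefore convex on this interval and attains its maximum at an endpoint,
which gives
\begin{equation}
\label{eq:junction}
\rho(y_{\rm m})\le\max_\pm\rho(y_\pm)\,\e^{-[W(y_{\rm m})-W(y_\pm)]} .
\end{equation}

As an example, glue the throat of Sec.~\ref{subsec:cks} at $\phi_\UV$ to a
shallower one with the same $V$ and $T$, through a junction in which
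$-g'\ge2\Lambda_1$. Equation~(\ref{eq:Lambdanum}) still holds, since its trial
function lives in the first throat. In either throat
$U\simeq(8\pi^2\lambda)^{-1/3}[(\phi/\ell)^4/4-\phi/\ell]$, which exceeds
$\Lambda_1$ for $\phi\ge3\ell$. We place $y_\pm$ at $\phi=3\ell$, or take
$y_+=L$, where $\rho=0$, if the second throat ends earlier. From $\phi=3\ell$
to the edge, $W$ grows by about $[(\phi_\UV/\ell)^3-27]/6>1500$, and hence
$\rho(y_{\rm m})<\Lambda_1L\,\e^{-1500}$. The surviving branes avoid the
junction, contrary to the expectation expressed in Ref.~\cite{LMY}.

\section{Conclusions}
\label{sec:conclusions}

We have determined how the walls of a throat act on the mean trajectory of a
DBI inflaton, without expanding in the noise. Comparing two non-colliding
copies of the brane leads to the inequality~(\ref{eq:master}), which controls
averages over the surviving domains at all times. For any potential and warp
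factor, it identifies the node of the second eigenfunction as the threshold
for monotonic relaxation of the class $\mathcal F$, exactly so for a
reflecting edge. For the mean field, it gives the criterion $yq(y)>3$, whose
constant is optimal. Since only the drift $g$ enters, these results apply
equally to canonical inflatons and to spectator fields.

In the vacuum-dominated UV CKS model, the mean position of a brane released
above $\phi_0+\Delta_*$ decreases for ever and comes to rest within $\Delta_*$
of the bottom. The bounce, the oscillations and the final position given by
the Gaussian image sum are artifacts of that approximation. The onset of
eternal inflation is given by Eq.~(\ref{eq:eternal}), and the stationary
distribution of two throats is suppressed at their junction unless the
potential there is very flat.

Some questions remain. For branes released inside the boundary layer, and for
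the IR model, we have shown that the number of turning points is finite, but
we have not determined it. Our analysis also takes Eq.~(\ref{eq:langevin}) as
given. Including the angular directions, or a noise that respects the speed
limit, would require a new argument, since Eq.~(\ref{eq:KM}) relies on the
process being one-dimensional.

\appendix

\section{The Non-Colliding Pair}
\label{app:order}

Here we prove the three facts used in Sec.~\ref{subsec:master}. The tools are
It\^o's formula and Girsanov's theorem~\cite{RY}. Equation~(\ref{eq:pair}) is
a Doob transform of the same kind as Dyson's Brownian motion~\cite{Dyson}, and
monotone couplings of non-intersecting paths are familiar in other contexts,
see e.g.\ Ref.~\cite{CH}.

The drift $b$ is smooth on $\cD$, so that Eq.~(\ref{eq:pair}) has a unique
solution as long as $Q(Y)>0$. Let $\tau_n$ be the first time at which $Q$ falls
to $1/n$ or the second coordinate is absorbed at $L$. For a reflecting edge,
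$\partial_2Q=0$ at $y_2=L$, so that the reflection contributes no term to
It\^o's formula for $Q$.

\emph{No collision.} The generator of $Y$ is
$\cL_1+\cL_2+2\nabla\ln Q\cdot\nabla$. Acting on $\ln Q$, it gives
$-K+|\nabla\ln Q|^2\ge-\sup|K|$. Hence
\begin{equation}
\mathbb E\left[\ln\frac{Q_{\max}}{Q(Y(\min(N,\tau_n)))}\right]\le
\ln\frac{Q_{\max}}{Q(y_1,y_2)}+N\sup|K| .
\end{equation}
The logarithm on the left is non-negative. The probability that $Q$ reaches
$1/n$ before time $N$ is therefore at most the right-hand side divided by
$\ln(nQ_{\max})$, which tends to zero. So $Y$ almost surely reaches neither
$y_1=0$ nor $y_1=y_2$.

\emph{Change of measure.} Since $(\cL_1+\cL_2)Q=-KQ$, the process
\begin{equation}
\mathcal M(t)=\frac{Q(X(t))}{Q(y_1,y_2)}\,\e^{\int_0^tK(X(t'))\,\dd t'},
\end{equation}
stopped at $\tau_n$, is a positive martingale, bounded on $[0,N]$. By
Girsanov's theorem, weighting with $\mathcal M$ adds the drift $2\nabla\ln Q$,
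and turns $X$ into $Y$ up to time $\tau_n$. Thus
\begin{equation}
\mathbb E\left[f(X_2(N))-f(X_1(N));\ \tau_n>N\right]
=Q(y_1,y_2)\,\mathbb E\left[R_0(Y(N))\,\e^{-\int_0^NK(Y)\,\dd t};\
\tau_n>N\right].
\end{equation}
Both integrands are non-negative. As $n\to\infty$, monotone convergence turns
the left-hand side into Eq.~(\ref{eq:KM}). On the right-hand side, the
previous paragraph shows that only absorption at the edge remains. This proves
Eq.~(\ref{eq:FK}).

\emph{Ordering.} Let $Y$ and $\tilde Y$ be driven by the same noises, and put
$d_i=\tilde Y_i-Y_i$, with $d_i(0)\ge0$. The noises cancel from the
difference. Since $\cD$ is convex, as long as neither solution is absorbed we
have
\begin{equation}
\dd d_i=\sum_{l=1}^2A_{il}\,d_l\,\dd t+\delta_{i2}\,(\dd\nu-\dd\tilde\nu),\qquad
A_{il}=\int_0^1\partial_lb_i\left[Y+p\,(\tilde Y-Y)\right]\dd p .
\end{equation}
The terms $\nu$ and $\tilde\nu$ are present only for a reflecting edge. They
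are non-decreasing, and grow only when $Y_2=L$ and $\tilde Y_2=L$
respectively. The matrix $A$ is continuous in time, and its off-diagonal
entries are non-negative by Eq.~(\ref{eq:cooperative}).

Let $d_i^-=\max(-d_i,0)$ and $E=(d_1^-)^2+(d_2^-)^2$, so that
$\dd E=-2\sum_id_i^-\,\dd d_i$. If $d_2<0$, then $\tilde Y_2<L$ and
$\dd\tilde\nu=0$. Reflection therefore cannot increase $E$. Using
$-d_l\le d_l^-$ in the off-diagonal terms, we obtain
\begin{equation}
\dd E\le2\sum_{i,l}A_{il}\,d_i^-d_l^-\,\dd t\le2\|A\|\,E\,\dd t .
\end{equation}
Since $E(0)=0$, Gronwall's lemma gives $E=0$. The two solutions remain
ordered, and in particular $Y_2$ cannot be absorbed before $\tilde Y_2$.

\end{document}
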